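\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}

\title[Dipole approximation for a hybrid dimer]
{A short proof of the dipole approximation\\ for a hybrid dielectric-plasmonic dimer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Near resonance, a high-index dielectric nano-particle radiates as a magnetic dipole and a plasmonic one as an electric dipole. Cao, Ghandriche and Sini showed that a pair of such particles, of size $a$, at distance $a^t$ and detuned by $a^h$ from a common resonance, radiates as four coupled point dipoles, up to an explicit error. We give a short, self-contained proof of their theorem. It rests on Poincar\'e's homotopy formula and on one contraction estimate, applied first to the Lippmann-Schwinger equation and then to the dipole system. We obtain the same error with the condition $4-h-4t>0$ relaxed to $6-h-6t>0$, and for Lipschitz particles of any topology.
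\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main result}\label{sec-intro}

\subsection{Motivation}

A dimer made of a dielectric and a plasmonic nano-particle can respond resonantly to the magnetic and the electric part of an incident wave at the same frequency. This makes it a candidate building block for media in which both the permeability and the permittivity are modified. In optics, such dimers are modeled by coupled electric and magnetic point dipoles, see \cite{KM}. Cao, Ghandriche and Sini \cite[Theorem 1.1]{CGS-dimer} derived a model of this type from the Maxwell system, with an error estimate. Their derivation is long. Our aim is to prove the same estimate in a few pages, in a way that shows the origin of each term of the error.

\subsection{Main result}

Let $D=D_1\cup D_2$ be the dimer, and let the contrast $\eta=\epsilon_r-1$ be equal to a constant $\eta_m\in\mathbb{C}$ in $D_m$ and to zero outside $D$. We look for $E,H\in\HH_{loc}(\curl)$ such that
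\begin{equation}\label{maxwell}
\curl E=ikH,\qquad \curl H=-ik(1+\eta)E\qquad\text{in }\RR^3,
\end{equation}
and such that $(E^s,H^s):=(E-E^{Inc},H-H^{Inc})$ satisfies the Silver-M\"uller radiation condition. Here $E^{Inc}=\mathsf{p}\,e^{ik\theta\cdot x}$ and $H^{Inc}=(\theta\times\mathsf{p})\,e^{ik\theta\cdot x}$, with orthogonal unit vectors $\theta$ and $\mathsf{p}$. The far-field is $E^\infty(\hat x):=\lim_{r\to\infty}re^{-ikr}E^s(r\hat x)$. We set
\[
\Phi_k(x,y):=\frac{e^{ik|x-y|}}{4\pi|x-y|},\qquad
\Upsilon_k:=\frac1{k^2}\nabla\nabla\Phi_k+\Phi_kI,
\]
where $\nabla$ acts on the first variable, so that $\nabla\Phi_k=-\nabla_y\Phi_k$. On the space $\LL^2(B)$ of vector fields in a bounded open set $B$, the Newtonian and the Magnetization operators are
\[
N_B^k F:=\int_B\Phi_k(\cdot,y)F(y)\,dy,\qquad \nabla M_B^kF:=-\nabla\dv N_B^kF .
\]
We drop the superscript when $k=0$. We denote by $\PP$ the orthogonal projector onto the space $\HH_0(\dv=0)(B)$ of divergence-free fields with vanishing normal trace.

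\begin{assumption}\label{ass}
Let $t,h\in(0,1)$, and let $a>0$ be a small parameter.
\begin{enumerate}
\item \emph{The dimer.} We have $D_m=z_m+aB_m$, where $B_1,B_2$ are fixed bounded Lipschitz domains and $z_1,z_2$ stay in a bounded set. Moreover $\dist(D_1,D_2)=\alpha_0a^t$ with $\alpha_0>0$ fixed.
\item \emph{The contrasts.} We have $\eta_1=\eta_0a^{-2}$, with $|\eta_0|\sim1$, and $|\eta_2|\sim1$.
\item \emph{The resonant modes.} We fix an eigenvalue $\lambda_1>0$ of the compact operator $\PP N_{B_1}\PP$ and an isolated eigenvalue $\lambda_2>0$ of $\nabla M_{B_2}$. The orthogonal projectors onto their eigenspaces are denoted by $\Pi_1$ and $\Pi_2$.
\item \emph{The frequency.} For some $c_0,d_0\in\mathbb{C}$ with $|c_0|\sim|d_0|\sim1$, the frequency $k>0$ and the contrasts satisfy
\begin{equation}\label{tuning}
1-k^2\eta_0\lambda_1=\pm c_0a^h,\qquad 1+\eta_2\lambda_2=\pm d_0a^h .
\end{equation}
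\end{enumerate}
\end{assumption}

The numbers $k,\eta_0,\eta_2,c_0,d_0$ may depend on $a$; note that $k\sim1$. The constants implied by $\sim$, $\lesssim$ and $\OO$ never depend on $a$ or on the directions $\theta,\mathsf{p},\hat x$. The four polarization tensors act on $c\in\mathbb{C}^3$ by
\begin{equation}\label{tensors}
\begin{aligned}
\bP_{0,1}^{(1)}c&:=\frac14\int_{B_1}\xi\times\Pi_1(c\times\xi)\,d\xi,&\qquad
\bP_{0,1}^{(2)}c&:=\int_{B_1}(\nabla M_{B_1})^{-1}c\,d\xi,\\
\bP_{0,2}^{(1)}c&:=\frac14\int_{B_2}\xi\times\PP(c\times\xi)\,d\xi,&
\bP_{0,2}^{(2)}c&:=\int_{B_2}\Pi_2c\,d\xi,
\end{aligned}
\end{equation}
where $\nabla M_{B_1}$ is inverted on the space of gradients, see Lemma \ref{lem-op}. We put
\[
\bA_1^{(1)}:=\frac{\eta_0a^{3-h}}{\pm c_0}\bP_{0,1}^{(1)},\quad
\bA_1^{(2)}:=a^3\bP_{0,1}^{(2)},\quad
\bA_2^{(1)}:=\eta_2a^5\bP_{0,2}^{(1)},\quad
\bA_2^{(2)}:=\frac{\eta_2a^{3-h}}{\pm d_0}\bP_{0,2}^{(2)} .
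\]

\begin{theorem}\label{main}
Suppose that Assumption \ref{ass} holds and that
\begin{equation}\label{range}
6-h-6t>0,
\end{equation}
which is the case whenever $4-h-4t>0$. For small $a$, the problem \eqref{maxwell} has a unique solution, and so does the algebraic system
\begin{equation}\label{system}
\begin{aligned}
\tilde Q_m&=\bA_m^{(1)}\big[ikH^{Inc}(z_m)+k^4\Upsilon_k(z_m,z_j)\tilde Q_j+k^2\nabla\Phi_k(z_m,z_j)\times\tilde R_j\big],\\
\tilde R_m&=\bA_m^{(2)}\big[E^{Inc}(z_m)+k^2\Upsilon_k(z_m,z_j)\tilde R_j+k^2\nabla\Phi_k(z_m,z_j)\times\tilde Q_j\big],
\end{aligned}
\end{equation}
where $(m,j)=(1,2),(2,1)$. Let $\varepsilon:=a^{\min(3;\,7-2h-3t;\,10-2h-7t)}$ and fix $r_0>0$. Then, uniformly for $\dist(x,D)\ge r_0$ and $|\hat x|=1$,
\begin{align}
E^s(x)&=k^2\sum_{m=1}^2\big[\Upsilon_k(x,z_m)\tilde R_m-\nabla_y\Phi_k(x,z_m)\times\tilde Q_m\big]+\OO(\varepsilon),\label{near}\\
E^\infty(\hat x)&=\frac{k^2}{4\pi}\sum_{m=1}^2e^{-ik\hat x\cdot z_m}\big[(I-\hat x\otimes\hat x)\tilde R_m+ik\,\hat x\times\tilde Q_m\big]+\OO(\varepsilon).\label{far}
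\end{align}
\end{theorem}

Throughout the range \eqref{range}, $\varepsilon$ is small compared with the scale $a^{3-h}$ of the resonant dipoles. Two comments identify this statement with \cite[Theorem 1.1]{CGS-dimer}.

\begin{enumerate}
\item Our $\lambda_1$ and $\lambda_2$ are called $\lambda^{(1)}_{n_0}(B_1)$ and $\lambda^{(3)}_{n_*}(B_2)$ there, and the eight coupling matrices in \eqref{system} are called $\mathcal{B}_{ij}$. The tensors \eqref{tensors} are written there in eigenbases, see Subsection \ref{app-tensors}.
\item For the $C^2$ shapes considered there, the resonant eigenvalue $\lambda_2$ is automatically isolated unless $\lambda_2=1/2$. Isolation is not listed among the assumptions of \cite{CGS-dimer}, but it is used at the end of Section 6 of that paper, where $|1+\eta_2\lambda|^{-1}$ is bounded uniformly over the other eigenvalues $\lambda$. We show in Subsection \ref{app-half} that Theorem \ref{main} is false without it.
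\end{enumerate}

\subsection{Discussion about the result and its proof}

Single resonant particles are analyzed in \cite{ALZ,CGS} in the dielectric case and in \cite{GS} in the plasmonic case. The dimer theorem is due to \cite{CGS-dimer}. The sequel \cite{CGS-cluster} treats clusters of dimers in a different regime, where $9/5<h<2$.

The proof in \cite{CGS-dimer} expands the field in the eigenbases of three subspaces and establishes four coupled a-priori estimates. It then estimates the solutions of four auxiliary adjoint problems, and derives each row of \eqref{system} separately with the help of vector potentials. Several estimates are imported from \cite{CGS}. We use none of these results. They are replaced by three observations.

\begin{enumerate}
\item Once the divergence-free part of the polarization in $D_1$ is rescaled by $a$, the integral equation is a perturbation of three uncoupled equations. Two are resonant and one is not.
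\item Poincar\'e's homotopy formula shows that this divergence-free part is driven by the curl of the exciting field, and that it radiates exactly as a superposition of magnetic dipoles. Hence the only approximation of the coupling kernels that we need is to freeze them at $z_1$ and $z_2$.
\item If the unknowns are grouped as resonant and non-resonant, rather than by particle, the integral equation and the system \eqref{system} obey the same two bounds. One of the couplings may be large, but both problems are contractions in a weighted norm.
\end{enumerate}

The tools themselves are known. The use of the Helmholtz decomposition in the volume integral equation comes from \cite{ALZ,CGS,GS}. In particular, Ammari, Li and Zou \cite{ALZ} treat the high-index equation as an operator matrix, which is the idea behind (1). The homotopy formula is the Poincar\'e, or multipolar, gauge of electrodynamics \cite{BSW}, and polynomial versions of it appear in small-volume expansions for eddy currents \cite{ACCGV}. The static properties of $\nabla M$ in Lemma \ref{lem-op} go back to \cite{F,FP}. Our contribution is the way these tools are combined, and the wider range \eqref{range} that results.

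Section \ref{sec-pre} sets up the equations and states the a-priori estimates. Section \ref{sec-la} states that the exact moments nearly solve \eqref{system}, and Section \ref{sec-main} deduces Theorem \ref{main}. The deferred proofs are in Sections \ref{sec-prior} and \ref{sec-der}. The appendix justifies the two comments above and is not used in the proof.

\section{Some preliminaries and a-priori estimates}\label{sec-pre}

From now on, the hypotheses of Theorem \ref{main} hold and $a$ is small. We write
\[
\rho:=a^{-h},\qquad \delta:=a^{1-t},\qquad \sigma:=1+\rho\delta^3,\qquad \tau:=a+\delta^4 .
\]
Thus $\rho$ is the resonant amplification and $\delta$ measures the ratio of size to distance. We have $1\le\sigma\lesssim\rho$, and the conditions $h<1$ and \eqref{range} say that
\begin{equation}\label{small}
\rho a\to0\quad\text{and}\quad\rho\delta^6\to0\qquad\text{as }a\to0 .
\end{equation}
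The variable in $B_m$ is $\xi$, and fields on $B_m$ are measured in $\LL^2(B_m)$. We fix $\ell$ such that $|\xi|<\ell$ on $B_1\cup B_2$, and let $\Omega_m\supset D_m$ be the closed ball with center $z_m$ and radius $\ell a$.

\subsection{Helmholtz decomposition}

For a bounded Lipschitz domain $B$, we have the orthogonal decomposition $\LL^2(B)=\HH_0(\dv=0)(B)\oplus\nabla\HH^1(B)$. In particular, $\PP$ annihilates gradients, and hence constants.

\begin{lemma}\label{lem-op}
For $0\le\kappa\le1$, the following hold on $\LL^2(B)$.
\begin{enumerate}
\item $\PP\,\nabla M^\kappa_B=\nabla M^\kappa_B\,\PP=0$.
\item $\|N_B^\kappa\|\lesssim1$ and $\|\PP(N_B^\kappa-N_B)\|+\|\nabla M_B^\kappa-\nabla M_B\|\lesssim\kappa^2$.
\item $\nabla M_B$ is bounded and self-adjoint, and it is coercive, hence invertible, on $\nabla\HH^1(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We extend fields by zero outside $B$.

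(1) The range of $\nabla M_B^\kappa$ consists of gradients. If $F=\PP F$, then $\dv F=0$ in $\RR^3$, so $\dv N_B^\kappa F=0$.

(2) The exponential series gives $\Phi_\kappa=\Phi_0+\frac{i\kappa}{4\pi}+\Psi$ on $B\times B$, where $\Psi$ is Lipschitz, $|\Psi|\lesssim\kappa^2$ and $|\nabla\nabla\Psi|\lesssim\kappa^2|x-y|^{-1}$. The term $\frac{i\kappa}{4\pi}$ produces a constant field, which both $\PP$ and $\nabla\dv$ annihilate. The bounds now follow from Young's inequality.

(3) We have $\nabla M_BF=(\Gamma F)|_B$, where $\Gamma$, the Fourier multiplier $\zeta\otimes\zeta/|\zeta|^2$, is the orthogonal projector of $\LL^2(\RR^3)$ onto gradients. This proves the first claim. If $F\in\nabla\HH^1(B)$, the Poincar\'e inequality and Sobolev extension give $\psi\in\HH^1(\RR^3)$ with $\nabla\psi=F$ in $B$ and $\|\nabla\psi\|\lesssim\|F\|$. Then $\|F\|^2=\langle\Gamma F,\nabla\psi\rangle\lesssim\|\Gamma F\|\,\|F\|$, and so $\langle\nabla M_BF,F\rangle=\|\Gamma F\|^2\gtrsim\|F\|^2$.
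\end{proof}

A smooth field $u$ on a ball centered at the origin satisfies
\[
\frac{d}{ds}\big[s\,u(s\xi)\big]=\nabla_\xi\big[\xi\cdot u(s\xi)\big]+s\,(\curl u)(s\xi)\times\xi .
\]
Integrating over $0\le s\le1$ gives Poincar\'e's homotopy formula. We take $u(\xi)=F(z_1+a\xi)$, with $F$ smooth on $\Omega_1$, and apply $\PP$ on $B_1$. The gradient disappears, and
\begin{equation}\label{poincare}
a^{-1}\PP\big[F(z_1+a\xi)\big]=\PP\Big[\int_0^1s\,(\curl F)(z_1+sa\xi)\,ds\times\xi\Big].
\end{equation}

\subsection{Lippmann-Schwinger formulation}

For a compactly supported $J\in\LL^2(\RR^3)$, the unique radiating solution of $\curl\curl u-k^2u=k^2J$ is $u=(k^2+\nabla\dv)\int\Phi_k(\cdot,y)J(y)\,dy$, see for instance \cite[Section 2]{ALZ}. Hence \eqref{maxwell} is equivalent to
\begin{equation}\label{LS}
E+(\nabla M_D^k-k^2N_D^k)(\eta E)=E^{Inc}\quad\text{in }\LL^2(D).
\end{equation}
Outside $D$ we have $E^s=E_1^s+E_2^s$, where $E_m^s:=k^2\int_{D_m}\Upsilon_k(\cdot,y)\,\eta_mE(y)\,dy$. The fields that excite $D_1$ and $D_2$ are
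\[
F_1:=E^{Inc}+E_2^s\qquad\text{and}\qquad F_2:=E^{Inc}+E_1^s .
\]
With $J_m(\xi):=\eta_mE(z_m+a\xi)$, the equation \eqref{LS} becomes
\[
\big(\eta_m^{-1}+\nabla M_{B_m}^{ka}-k^2a^2N_{B_m}^{ka}\big)J_m=F_m(z_m+a\xi)\quad\text{in }B_m,\qquad m=1,2 .
\]
Our unknowns are
\[
U:=a\,\PP J_1,\qquad V:=(I-\PP)J_1,\qquad W:=J_2 .
\]
Insert $J_1=a^{-1}U+V$ and $\eta_1^{-1}=a^2\eta_0^{-1}$ in the equation for $m=1$, and apply $a^{-1}\PP$ and $I-\PP$ to it. By Lemma \ref{lem-op}, we find that \eqref{LS} is equivalent to
\begin{equation}\label{three}
\begin{aligned}
L_1U&=a^{-1}\PP\big[F_1(z_1+a\xi)\big]+\OO\big(a^2\|U\|+a\|V\|\big),\\
\nabla M_{B_1}V&=(I-\PP)\big[F_1(z_1+a\xi)\big]+\OO\big(a\|U\|+a^2\|V\|\big),\\
L_2W&=F_2(z_2+a\xi)+\OO\big(a^2\|W\|\big).
\end{aligned}
\end{equation}
The remainders are linear in $(U,V,W)$, and
\[
L_1:=\eta_0^{-1}-k^2\PP N_{B_1}\PP\ \text{ on }\HH_0(\dv=0)(B_1),\qquad
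L_2:=\eta_2^{-1}+\nabla M_{B_2}\ \text{ on }\LL^2(B_2).
\]
Up to the factor $\eta_0^{-1}$ or $\eta_2^{-1}$, the operator $L_m$ has the form $I-(\lambda_m^{-1}+\OO(a^h))T$, where $T$ is a fixed self-adjoint operator with isolated eigenvalue $\lambda_m$. Its inverse on the orthogonal complement of the eigenspace is therefore uniformly bounded. On the eigenspace it is a scalar, given by \eqref{tuning}. Thus, in operator norm,
\begin{equation}\label{inverse}
L_1^{-1}=\frac{\eta_0\,\rho}{\pm c_0}\,\Pi_1+\OO(1),\qquad
L_2^{-1}=\frac{\eta_2\,\rho}{\pm d_0}\,\Pi_2+\OO(1).
\end{equation}

In terms of $(U,V,W)$, the fields radiated by $D_1$ outside $\Omega_1$ and by $D_2$ outside $\Omega_2$ are
\begin{equation}\label{rep}
\begin{aligned}
E_1^s(x)&=k^2a^3\int_{B_1}\Big[\Upsilon_k(x,z_1+a\xi)V+\int_0^1s\,\nabla\Phi_k(x,z_1+sa\xi)\,ds\times(\xi\times U)\Big]d\xi,\\
E_2^s(x)&=k^2a^3\int_{B_2}\Upsilon_k(x,z_2+a\xi)W\,d\xi,\\
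\curl E_2^s(x)&=k^2a^3\int_{B_2}\nabla\Phi_k(x,z_2+a\xi)\times W\,d\xi .
\end{aligned}
\end{equation}
Only the term containing $U$ needs a justification. For $c\in\mathbb{C}^3$, the field $F(y)=\Upsilon_k(x,y)c$ has curl $c\times\nabla\Phi_k(x,y)$. We integrate \eqref{poincare} against $U=\PP U$, and use the symmetry of $\Upsilon_k$ together with the identity $U\cdot((c\times\nabla\Phi_k)\times\xi)=c\cdot(\nabla\Phi_k\times(\xi\times U))$.

Finally, if $x\in\Omega_m$ and $y\in\Omega_j$ with $m\ne j$, then $|x-y|\sim a^t$, so the derivatives of order $n$ of $\Phi_k$ are $\OO(a^{-(n+1)t})$. For such $x$ and $y$, the mean value theorem gives
\begin{equation}\label{kernel}
\begin{aligned}
a^3|\Upsilon_k(x,y)|&\lesssim\delta^3,&\qquad a^3|\Upsilon_k(x,y)-\Upsilon_k(z_m,z_j)|&\lesssim\delta^4,\\
a^3|\nabla\Phi_k(x,y)|&\lesssim a\delta^2,& a^3|\nabla\Phi_k(x,y)-\nabla\Phi_k(z_m,z_j)|&\lesssim a\delta^3 .
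\end{aligned}
\end{equation}

\subsection{A-priori estimates}

In the next lemma, $X'$ stands for the resonant unknowns and $X''$ for the non-resonant ones. The coupling $\rho\delta^3$ need not be small.

\begin{lemma}[Contraction estimate]\label{lem-contr}
Let $K$ be a linear operator on a product of two Banach spaces, with elements $X=(X',X'')$ and norm $\|X\|=\|X'\|+\|X''\|$. Suppose that, with $C$ independent of $a$,
\begin{equation}\label{hyp}
\|(KX)'\|\le C\rho\,\big(a\|X\|+\delta^3\|X''\|\big),\qquad \|(KX)''\|\le C(a+\delta^3)\|X\| .
\end{equation}
Then, for small $a$ and every $b$, the equation $X=KX+b$ has a unique solution, and
\[
\|X\|\lesssim\|b'\|+\sigma\|b''\| .
\]
\end{lemma}

\begin{proposition}[Estimate for the dimer]\label{prop-prior}
The equation \eqref{LS} has a unique solution, and
\[
\|U\|+\|W\|\lesssim\rho,\qquad\|V\|\lesssim\sigma .
\]
\end{proposition}

Both statements are proved in Section \ref{sec-prior}.

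\section{Linear algebraic system of the dimer}\label{sec-la}

Freezing the kernels in \eqref{rep} at the centers produces point dipoles with the moments
\begin{equation}\label{moments}
Q_1:=\frac{a^3}2\int_{B_1}\xi\times U\,d\xi,\qquad R_1:=a^3\int_{B_1}V\,d\xi,\qquad Q_2:=0,\qquad R_2:=a^3\int_{B_2}W\,d\xi .
\end{equation}

\begin{proposition}\label{prop-la}
The vectors \eqref{moments} satisfy the system \eqref{system} up to errors
\[
\OO\big(a^3(1+\rho\sigma\tau)\big)\ \text{ in the equations for $Q_1$ and $R_2$},\qquad
\OO\big(a^3\rho\tau\big)\ \text{ in those for $R_1$ and $Q_2$}.
\]
\end{proposition}

The proof is given in Section \ref{sec-der}.

\section{Proof of the main result}\label{sec-main}

The unique solvability of \eqref{maxwell} follows from Proposition \ref{prop-prior}. The rest takes two steps.

\medskip
\noindent (I). Inversion of the algebraic system.

Write \eqref{system} as $X=KX+b$, with $X'=(\tilde Q_1,\tilde R_2)$ and $X''=(\tilde R_1,\tilde Q_2)$. The matrices $\bA_1^{(1)},\bA_2^{(2)}$ are $\OO(a^3\rho)$, and $\bA_1^{(2)},\bA_2^{(1)}$ are $\OO(a^3)$. In the equations for $X'$, the kernel $\Upsilon_k$ acts only on $X''$. So \eqref{hyp} follows from \eqref{kernel}, and \eqref{system} is uniquely solvable by Lemma \ref{lem-contr}.

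The difference between \eqref{moments} and this solution satisfies the same equation, with $b$ replaced by the errors in Proposition \ref{prop-la}. By Lemma \ref{lem-contr} again,
\begin{equation}\label{diff}
\sum_{m=1}^2\big(|Q_m-\tilde Q_m|+|R_m-\tilde R_m|\big)\lesssim a^3(1+\rho\sigma\tau)
=a^3\big(1+\rho a+\rho\delta^4+\rho^2a\delta^3+\rho^2\delta^7\big).
\end{equation}
Since $\rho a\le1$ and $\rho\delta^4\le1+\rho^2\delta^8$, the right-hand side is at most a constant times
\[
a^3\big(1+\rho^2a\delta^3+\rho^2\delta^7\big)=a^3+a^{7-2h-3t}+a^{10-2h-7t}\le3\varepsilon .
\]

\medskip
\noindent (II). The scattered field and the far-field.

For $\dist(x,D)\ge r_0$, the kernels $\Upsilon_k(x,\cdot)$ and $\nabla\Phi_k(x,\cdot)$ and their gradients are uniformly bounded on $\Omega_1\cup\Omega_2$. Freezing them in \eqref{rep} and using Proposition \ref{prop-prior}, we get
\[
E^s(x)=k^2\sum_{m=1}^2\big[\Upsilon_k(x,z_m)R_m+\nabla\Phi_k(x,z_m)\times Q_m\big]+\OO(a^4\rho).
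\]
As $a^4\rho\le a^3\le\varepsilon$, the estimate \eqref{diff} gives \eqref{near}. The far-field is obtained from \eqref{rep} by replacing $\Upsilon_k(x,y)$ and $\nabla\Phi_k(x,y)$ with their far-field patterns
\[
\frac{1}{4\pi}e^{-ik\hat x\cdot y}(I-\hat x\otimes\hat x)\qquad\text{and}\qquad\frac{ik}{4\pi}e^{-ik\hat x\cdot y}\,\hat x .
\]
These are also bounded together with their $y$-gradients, so the same argument gives \eqref{far}. This proves Theorem \ref{main}.\qed

\section{Proof of the a-priori estimates}\label{sec-prior}

\subsection{Proof of Lemma \ref{lem-contr}}

Consider the norm $\|X\|_*:=\|X\|+2C\rho\delta^3\|X''\|$. By \eqref{hyp},
\[
\|KX\|_*\le C\big[\rho a+(1+2C\rho\delta^3)(a+\delta^3)\big]\|X\|+C\rho\delta^3\|X''\| .
\]
The bracket tends to zero by \eqref{small}, so $\|KX\|_*\le\frac12\|X\|_*$ for small $a$. Hence $I-K$ is invertible, and the solution satisfies $\|X\|\le\|X\|_*\le2\|b\|_*\lesssim\|b'\|+\sigma\|b''\|$.\qed

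\subsection{Proof of Proposition \ref{prop-prior}}

Invert the three operators on the left of \eqref{three}. This puts \eqref{three} in the form $X=KX+b$, where $X'=(U,W)$, $X''=V$, and $b$ collects the terms containing $E^{Inc}$. The inverses of $L_1$ and $L_2$ are $\OO(\rho)$ by \eqref{inverse}, and that of $\nabla M_{B_1}$ is $\OO(1)$. By \eqref{poincare},
\[
\big\|a^{-1}\PP[F(z_1+a\xi)]\big\|\lesssim\sup_{\Omega_1}|\curl F| .
\]
Therefore $\|b'\|\lesssim\rho$ and $\|b''\|\lesssim1$. Using also \eqref{rep} and \eqref{kernel}, we obtain
\begin{align*}
\|(KX)'\|&\lesssim\rho\Big(\sup_{\Omega_1}|\curl E_2^s|+\sup_{\Omega_2}|E_1^s|+a\|X\|\Big)\lesssim\rho\big(a\|X\|+\delta^3\|V\|\big),\\
\|(KX)''\|&\lesssim\sup_{\Omega_1}|E_2^s|+a\|X\|\lesssim(a+\delta^3)\|X\| .
\end{align*}
By Lemma \ref{lem-contr} there is a unique solution, and $\|X\|\lesssim\rho+\sigma\lesssim\rho$. It follows that
\[
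\|V\|\le\|b''\|+\|(KX)''\|\lesssim1+(a+\delta^3)\rho\lesssim\sigma .
\]
This proves the proposition.\qed

\section{Derivation of the linear algebraic system}\label{sec-der}

We prove Proposition \ref{prop-la}. Let $g_m$ and $f_m$ be the brackets in the first and the second line of \eqref{system}, evaluated at the vectors \eqref{moments}. We have to estimate $Q_m-\bA_m^{(1)}g_m$ and $R_m-\bA_m^{(2)}f_m$. By \eqref{kernel}, Proposition \ref{prop-prior} and \eqref{small},
\begin{equation}\label{brackets}
|g_1|+|f_2|\lesssim1+a\rho+\delta^3\sigma\lesssim1,\qquad|g_2|\lesssim\rho .
\end{equation}
In particular $|Q_2-\bA_2^{(1)}g_2|\lesssim a^5\rho\le a^3\rho\tau$, which settles the equation for $Q_2$.

The vectors $g_1,f_1,f_2$ are what $\curl F_1,F_1,F_2$ become when the incident field and the kernels in \eqref{rep} are frozen at the centers. So, by \eqref{kernel} and Proposition \ref{prop-prior},
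\begin{align*}
\sup_{\Omega_1}|\curl F_1-g_1|&\lesssim a+a\delta^3\|W\|\lesssim\sigma\tau,\\
\sup_{\Omega_1}|F_1-f_1|&\lesssim a+\delta^4\|W\|\lesssim\rho\tau,\\
\sup_{\Omega_2}|F_2-f_2|&\lesssim a+a\delta^3\|U\|+\delta^4\|V\|\lesssim\sigma\tau .
\end{align*}
The three remainders in \eqref{three} are $\OO(a\sigma)$, $\OO(a\rho)$ and $\OO(a)$, respectively. Using \eqref{poincare} in its first line, we can thus rewrite \eqref{three} as
\[
L_1U=\tfrac12\PP(g_1\times\xi)+\OO(\sigma\tau),\qquad
\nabla M_{B_1}V=f_1+\OO(\rho\tau),\qquad
L_2W=f_2+\OO(\sigma\tau).
\]
By \eqref{inverse} and \eqref{brackets}, it follows that
\begin{align*}
U&=\frac{\eta_0\,\rho}{\pm2c_0}\,\Pi_1(g_1\times\xi)+\OO(1+\rho\sigma\tau),\\
V&=(\nabla M_{B_1})^{-1}f_1+\OO(\rho\tau),\\
W&=\frac{\eta_2\,\rho}{\pm d_0}\,\Pi_2f_2+\OO(1+\rho\sigma\tau).
\end{align*}
Insert these expressions in \eqref{moments}. By \eqref{tensors}, the leading terms give $\bA_1^{(1)}g_1$, $\bA_1^{(2)}f_1$ and $\bA_2^{(2)}f_2$, and the remainders give the stated errors.\qed

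\section{Appendix}

\subsection{The spectral data in the notation of \texorpdfstring{\cite{CGS-dimer}}{the original paper}}\label{app-tensors}

In \cite{CGS-dimer}, the boundaries are $C^2$, and $\lambda_2$ has an eigenfunction $e$ which is a harmonic gradient with non-zero mean. Then $0<\lambda_2\le1$ by the proof of Lemma \ref{lem-op}(3). The value $1$ is excluded, since it would force $\Gamma e=e$, and a compactly supported curl-free field has zero mean. As $\dv\nabla M_{B_2}F=\dv F$ in $B_2$, the whole eigenspace of $\lambda_2$ consists of harmonic gradients.

For a $C^2$ boundary, the spectrum of $\nabla M_{B_2}$ in $(0,1)\setminus\{1/2\}$ consists of eigenvalues of finite multiplicity, which can accumulate only at $1/2$. Indeed, on harmonic gradients $\nabla M_{B_2}-1/2$ corresponds, up to sign, to the compact Neumann-Poincar\'e operator, see \cite{FP,CDS}. So $\lambda_2$ is isolated if $\lambda_2\ne1/2$.

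We turn to the tensors. If $e=\curl\phi$ in $B$ and $\nu\times\phi=0$ on $\partial B$, then, for $c\in\mathbb{C}^3$,
\[
c\cdot\int_B\xi\times e\,d\xi=\int_Be\cdot(c\times\xi)\,d\xi=2c\cdot\int_B\phi\,d\xi .
\]
Expanding \eqref{tensors} in real orthonormal eigenbases $(e_n)$, with $e_n=\curl\phi_n$ in the divergence-free case, we obtain
\[
\bP_{0,m}^{(1)}=\sum_n\int_{B_m}\!\phi_n\otimes\int_{B_m}\!\phi_n,\quad
\bP_{0,1}^{(2)}=\sum_n\frac1{\lambda_n^{(3)}}\int_{B_1}\!e_n\otimes\int_{B_1}\!e_n,\quad
\bP_{0,2}^{(2)}=\sum_n\int_{B_2}\!e_n\otimes\int_{B_2}\!e_n .
\]
The first sum runs over a basis of the range of $\Pi_1$ if $m=1$, and of $\HH_0(\dv=0)(B_2)$ if $m=2$. The second runs over the eigenpairs $(\lambda_n^{(3)},e_n)$ of $\nabla M_{B_1}$ on harmonic gradients, and the third over a basis of the range of $\Pi_2$. These are the tensors of \cite{CGS-dimer}, where the multiplicity index is suppressed from the notation.

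\subsection{The eigenvalue \texorpdfstring{$1/2$}{1/2}}\label{app-half}

We show that the word ``isolated'' cannot be removed from Assumption \ref{ass}. The argument borrows the splitting used in the theory of characteristic modes \cite{HM}.

Let $B_1$ be a ball. Let $B_2$ be an oblate spheroid whose axial depolarization factor is $1/2$; this factor increases from $1/3$ to $1$ as a ball is flattened. The constant axial field is then an eigenfunction of $\nabla M_{B_2}$ with $\lambda_2=1/2$. Take $h=t=1/2$ and $\eta_0=c_0=d_0=1$, and let $z_1,z_2$ depend continuously on $a$. The Neumann-Poincar\'e operator of a smooth surface has infinite rank \cite{M}, so $\nabla M_{B_2}$ has infinitely many eigenvalues on at least one side of $1/2$. We choose the sign in \eqref{tuning} so that $\mu:=-1/\eta_2$ lies on that side. Note that $|\mu-1/2|\sim a^{1/2}$.

Write $T:=\eta^{-1}+\nabla M_D^k-k^2N_D^k=T_0-iT_1$, where the self-adjoint operator $T_0$ is obtained by replacing $\Phi_k$ with its real part. The plane wave expansion of $\operatorname{Im}\Phi_k$ gives
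\[
T_1J(x)=\frac k{4\pi}\int_{\mathbb{S}^2}e^{ik\theta\cdot x}g(\theta)\,d\theta,\qquad
g(\theta):=\frac{k^2}{4\pi}(I-\theta\otimes\theta)\int_De^{-ik\theta\cdot y}J(y)\,dy .
\]
Here $g$ is the far-field radiated by $J$.

The formulas \eqref{three}--\eqref{kernel} apply equally to the equation $T_0J=0$. In the variables $(U,V,W)$, the $(U,V)$ block has an inverse of size $\OO(a^{-1/2})$, and its couplings with $W$ are $\OO(a^{3/2})$. Eliminating $(U,V)$ leaves $S_aW=\mu W$, where $S_a=\nabla M_{B_2}+\OO(a^2)$ is self-adjoint and norm-continuous in $a$. Fix $\mu_0\in(0,1)$ on the same side of $1/2$ as $\mu$ and outside the spectrum of $\nabla M_{B_2}$. The spectrum of $S_a$ between $\mu$ and $\mu_0$ consists of finitely many eigenvalues, counted with multiplicity, and their number tends to infinity as $a\to0$. This number is locally constant as long as $\mu$ is not an eigenvalue. Hence, along a sequence $a\to0$, there is $J\ne0$ with $T_0J=0$, that is, $TJ=-iT_1J$.

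Suppose that the conclusion of Theorem \ref{main} holds for these $a$. Then $T$ is injective, so $g\ne0$. It is also invertible, being a compact perturbation of the self-adjoint Fredholm operator $T_0$. Denote by $E^\infty(\hat x;\theta,\mathsf{p})$ the far-field, extended linearly in $\mathsf{p}$. By superposition,
\[
g(\hat x)=-\frac{ik}{4\pi}\int_{\mathbb{S}^2}E^\infty\big(\hat x;\theta,g(\theta)\big)\,d\theta .
\]
So the supremum of $|E^\infty|$ over unit vectors $\hat x,\theta,\mathsf{p}$ is bounded below by a positive constant. But \eqref{far}, with Lemma \ref{lem-contr} applied to \eqref{system}, gives $E^\infty=\OO(a^{3-h})$, a contradiction.

\end{document}
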